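\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ProofEnd}{\hfill$\square$\medbreak}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf A Direct Proof of Sormani's Theorem\\[1ex]
on Harmonic Functions and\\[1ex]
Linear Volume Growth}

\vspace{3ex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

{\bf We give a short proof of Sormani's splitting theorem for manifolds
with nonnegative Ricci curvature and linear volume growth that carry a
nonconstant harmonic function of polynomial growth. A Rellich identity
takes the place of the diameter estimate and of almost rigidity theory.}

\medskip

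Two results of the 1970's give linear lower bounds on a complete
noncompact manifold with nonnegative Ricci curvature. The volume of balls
grows at least linearly, by Calabi and Yau [Yau], and so does every
nonconstant harmonic function, by Cheng and Yau [ChgYau]. A cylinder over
a compact manifold attains both bounds. Sormani, confirming a conjecture
of Yau, proved the following converse [So3].

\begin{theorem}
Suppose that $M^n$ is complete, connected and noncompact, that
$\mathrm{Ric}\ge 0$, and that
\begin{equation}
\limsup_{R\to\infty}\frac{\Vol(B_p(R))}{R}<\infty .
\end{equation}
Let $f$ be a nonconstant harmonic function on $M$ with
$|f(x)|\le C(d(x,p)^q+1)$ for some $C$ and $q$. Then $\Hess f=0$, and $M$
is isometric to a product $N^{n-1}\times\RR$.
\end{theorem}

The proof in [So3] rests on two earlier papers. In [So1] the Busemann
functions are shown to be proper unless $M$ splits. In [So2] the almost
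rigidity theory of Cheeger and Colding [ChCo] is used to show that the
diameters of their level sets grow sublinearly. The passage from small
diameters to a Liouville theorem is short; see also Kasue [Kas] and Carron
[Car]. Huang [Hu] gave a second proof, valid on $\mathrm{RCD}(0,N)$ spaces,
by extending the diameter theorem and blowing down $f$. Ye [Ye, Appendix]
shortened the proof of the diameter theorem by the methods of that paper,
which use asymptotic cones and the nonbranching of geodesics in Ricci
limit spaces.

The proof below estimates no diameter, takes no limit of spaces, and
invokes no splitting theorem. It is modelled on a computation on a
cylinder $N\times\RR$. There the integral of
$|\nabla f|^2-2(\partial_tf)^2$ over $N\times\{t\}$ is independent of $t$.
When it vanishes, the Cauchy--Schwarz inequality makes
$\int_{N\times\{t\}}f^2$ log-convex, which rules out unbounded polynomial
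growth. We show that enough of this computation survives on $M$, because
the Laplacian of a Busemann function has finite total mass.

The individual devices are known. The conservation law is Rellich's
identity [Re], and its use to obtain log-convexity is familiar from unique
continuation [AgNi, GaLin]. Replacing a distance function by a harmonic
one and applying the Bochner formula is the opening step of [ChCo].
Integrating the Laplacian of a Busemann function against a cutoff goes back
to [Yau], and sublevel sets are compared with balls in [So1] and [ZhZh].
Lemma 2 includes a form of Sormani's properness theorem, which we prove
afresh. Our choice of scales is the method of P\'olya peaks from function
theory. The contribution here is to combine these so that the diameter
theorem is not needed.

Everything we assume is listed at the start of Section 1 and can be found
in the textbook [SchYau].

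\section{Background}

Throughout, $M$ is as in Theorem 1. Write $r=d(\cdot,p)$,
$V(s)=\Vol(B_p(s))$, $a_+=\max(a,0)$, and $\eta_s=(1-r/s)_+$. The letters
$c$ and $C$ denote positive constants, which never depend on the scale $R$
introduced below.

For $s\ge1$ we have $cs\le V(s)\le Cs$, by [Yau] and by hypothesis. Since
$B_p(a)\subset B_x(a+r(x))$, the Bishop--Gromov inequality gives
\begin{equation}\label{vol}
\Vol(B_x(a))\ \ge\ ca\,\bigl(1+r(x)/a\bigr)^{-n}\qquad\text{for } a\ge1 .
\end{equation}
A harmonic function $h$ on $B_x(a)$ satisfies the Cheng--Yau estimate and
Bochner's inequality,
\begin{align}
|\nabla h|(x)&\le \frac{C_n}{a}\sup_{B_x(a)}|h|,\label{cy}\\
\Delta|\nabla h|^2&\ge 2|\Hess h|^2.\label{boch}
\end{align}

Fix a ray $\gamma$ from $p$, with {\em Busemann function}
$b(x)=\lim_{s\to\infty}\bigl(s-d(x,\gamma(s))\bigr)$. This function is
$1$-Lipschitz, vanishes at $p$, and has $|\nabla b|=1$ almost everywhere.
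By Laplacian comparison it is subharmonic [ChGr]. Recall that the
Laplacian of a Lipschitz subharmonic function $v$ is a nonnegative measure,
with $\int\zeta\,d(\Delta v)=-\int\ip{\nabla\zeta}{\nabla v}$ for all
Lipschitz $\zeta$ of compact support.

\begin{lemma}
Let $\rho=1+|b|$. Then $\mu=\Delta\rho$ is a signed measure of finite total
variation, and
\begin{equation}\label{proper}
\rho\ \le\ 1+r\ \le\ C\rho .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma:}
If $v$ is $b$ or $b_+$, then $v$ is subharmonic and $1$-Lipschitz, so
\[
\int\eta_s\,d(\Delta v)=-\int\ip{\nabla\eta_s}{\nabla v}\le \frac{V(s)}{s}\le C
\qquad\text{for } s\ge 1.
\]
As $s\to\infty$, $\eta_s$ increases to $1$, so $\Delta v$ has finite mass.
Put $u=|b|=2b_+-b$. Then $\mu=\Delta u$ has finite total variation,
$u\le r$, and $|\nabla u|=1$ almost everywhere. The same integration by
parts gives
\begin{equation}\label{ball}
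\int(s-r)_+\,d\mu\ \le\ V(s).
\end{equation}

Next we test $\mu$ against $\eta_L(s-u)_+$ and find
\[
\Bigl|\int\eta_L(s-u)_+\,d\mu-\int_{\{u<s\}}\eta_L\Bigr|
\ \le\ \frac sL\,\Vol\bigl(B_p(L)\cap\{u<s\}\bigr).
\]
The right side stays bounded as $L\to\infty$, so $\{u<s\}$ has finite
volume. The right side therefore tends to $0$, and
$\Vol\{u<s\}=\int(s-u)_+\,d\mu$. Since $B_p(s)\subset\{u<s\}$, subtracting
(\ref{ball}) gives
\begin{equation}\label{excess}
\Vol\bigl(\{u<s\}\setminus B_p(s)\bigr)\ \le\ \int\min(r,s)\,d|\mu|\ =\ o(s)
\qquad\text{as } s\to\infty,
\end{equation}
by dominated convergence.

Suppose that $r(x)=4a\ge4$ and $u(x)\le 2a$. Then $B_x(a)$ lies in
$\{u<3a\}\setminus B_p(3a)$, and its volume is at least $ca$ by
(\ref{vol}). For large $a$ this contradicts (\ref{excess}). Thus $r<2u$
outside a compact set, and (\ref{proper}) follows.
\ProofEnd

We now introduce notation for viewing $M$ {\em at scale} $R\ge1$. Replace
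the metric $g$ by $R^{-2}g$, take gradients and Hessians in the new metric,
and set
\[
t=\rho/R,\qquad dm=R^{-1}d\mathrm{vol}_g,\qquad
\zeta'=\ip{\nabla\zeta}{\nabla t}.
\]
The measure $m$ is a constant multiple of the new Riemannian volume, so the
divergence theorem holds for it, and (\ref{cy}) and (\ref{boch}) remain
valid. The function $t$ is proper and $1$-Lipschitz, with $|\nabla t|=1$
almost everywhere. By Lemma 2,
\begin{align}
m\{t<s\}&\le Cs &&\text{for all } s>0,\label{lin}\\
\int\zeta'\,dm&=-\int\zeta\,d\mu
 &&\text{for Lipschitz $\zeta$ of compact support},\label{parts}\\
|\mu|\{t>\vare\}&\to0 &&\text{as $R\to\infty$, for each } \vare>0.\label{tail}
\end{align}
For a function $\varphi$ of one variable, we write $\varphi$ and
$\dot\varphi$ for the compositions of $\varphi$ and its derivative with $t$.

\begin{lemma}
Let $R\to\infty$ along a sequence, and for each $R$ let $F=F_R$ be harmonic
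on $M$. Suppose that at scale $R$, for every compact $J\subset(0,\infty)$,
both $|F|$ and $|\nabla F|$ are bounded on $t^{-1}(J)$ uniformly in $R$.
Then for every $\varphi\in C_c^\infty(0,\infty)$,
\begin{align}
\int\bigl(\varphi\,|\nabla F|^2+\dot\varphi\,FF'\bigr)\,dm&=0,\label{one}\\
\int\bigl(2\varphi\,FF'+\dot\varphi\,F^2\bigr)\,dm&\to0,\label{two}\\
\int\dot\varphi\,\bigl(|\nabla F|^2-2(F')^2\bigr)\,dm&\to0.\label{three}
\end{align}
\end{lemma}

\noindent{\bf Proof of Lemma:}
Testing $\Delta F=0$ against $\varphi F$ gives (\ref{one}). Taking
$\zeta=\varphi F^2$ in (\ref{parts}) and using (\ref{tail}) gives
(\ref{two}).

For (\ref{three}), fix $\vare\in(0,1/2)$ so that $\varphi$ is supported in
$(2\vare,1/\vare)$, and let
\[
K=\{2\vare\le t\le1/\vare\},\qquad \Omega=\{\vare<t<2/\vare\}.
\]
Let $h$ be the harmonic function on the bounded open set $\Omega$ with
$h-t\in H^1_0(\Omega)$. By the maximum principle, $0\le h\le2/\vare$. Balls
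of radius $\vare$ centered in $K$ lie in $\Omega$, so by (\ref{cy}),
$|\nabla h|$ is bounded on $K$ uniformly in $R$. The function $t-h$ is an
$H^1$ limit of Lipschitz functions that have compact support in $\Omega$
and are bounded by $2/\vare$. Hence (\ref{parts}) and (\ref{tail}) give
\begin{equation}\label{close}
\int_\Omega|\nabla t-\nabla h|^2\,dm
=\int_\Omega\ip{\nabla t}{\nabla(t-h)}\,dm
\le\frac2\vare\,|\mu|(\Omega)\to0 .
\end{equation}
In particular $w=|\nabla h|^2-1$ is uniformly bounded on $K$, and
$\int_K|w|\,dm\to0$, since $m(K)$ is bounded by (\ref{lin}).

Put $\theta=2\varphi\dot\varphi$. By (\ref{boch}), and by (\ref{parts})
with $\zeta=\theta w$,
\begin{equation}\label{hess}
\begin{split}
2\int\varphi^2|\Hess h|^2\,dm&\le\int\varphi^2\Delta w\,dm
=-\int\theta\,w'\,dm\\
&=\int\dot\theta\,w\,dm+\int\theta\,w\,d\mu\ \to\ 0 .
\end{split}
\end{equation}

Since $F$ and $h$ are harmonic, the vector field
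$X=|\nabla F|^2\nabla h-2\ip{\nabla F}{\nabla h}\nabla F$ satisfies
Rellich's identity, $\operatorname{div}X=-2\Hess h(\nabla F,\nabla F)$. So
(\ref{hess}) and the Cauchy--Schwarz inequality give
\[
\int\dot\varphi\,\ip{X}{\nabla t}\,dm
=2\int\varphi\,\Hess h(\nabla F,\nabla F)\,dm\ \to\ 0 .
\]
Finally, $\ip{X}{\nabla t}$ differs from $|\nabla F|^2-2(F')^2$ by at most
$3|\nabla F|^2|\nabla h-\nabla t|$. Thus (\ref{three}) follows from
(\ref{close}).
\ProofEnd

\section{Proof of the Theorem}

We will show that $f$ is affine if it grows no faster than $\rho^{5/4}$,
and that it cannot grow faster. Any exponent strictly between $1$ and $3/2$
would serve.

Suppose first that $|f|\le C\rho^{5/4}$. We work in the original metric.
Applying (\ref{cy}) on $B_x(\rho(x)/2)$ gives $|\nabla f|\le C\rho^{1/4}$.
By (\ref{boch}),
\[
\int\eta_s^2\,|\Hess f|^2\le-2\int\eta_s\Hess f(\nabla f,\nabla\eta_s),
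\]
and so, by the Cauchy--Schwarz inequality, for $s\ge1$,
\[
\int\eta_s^2\,|\Hess f|^2\le4\int|\nabla\eta_s|^2|\nabla f|^2
\le Cs^{-2}s^{1/2}\,V(s)\le Cs^{-1/2}.
\]
Letting $s\to\infty$, we see that $\Hess f=0$. Thus $\nabla f$ is parallel
and nonzero, and the flow of $\nabla f/|\nabla f|$ is an isometry from
$f^{-1}(0)\times\RR$ onto $M$.

It remains to derive a contradiction when $|f|/\rho^{5/4}$ is unbounded. By
(\ref{proper}) we may increase $q$ so that $q\ge2$ and $|f|/\rho^q\to0$ at
infinity. For $\delta>0$, let $x_\delta$ be a point where
\[
\frac{|f|}{\rho^{5/4}+\delta\rho^q}
\]
attains its maximum, and set $R=\rho(x_\delta)$ and $F=f/f(x_\delta)$. Let
$\delta\to0$ along a sequence. The maximum tends to infinity, so
$x_\delta$ leaves every compact set and $R\to\infty$.

From now on we work at scale $R$. With $G=t^{1/4}+t^{q-1}$, we have
\begin{equation}\label{peak}
|F|\le\frac{\rho^{5/4}+\delta\rho^q}{R^{5/4}+\delta R^q}\le t\,G
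\qquad\text{and}\qquad|\nabla F|\le C\,G .
\end{equation}
The second bound follows from the first by applying (\ref{cy}) on the ball
of radius $t(x)/2$ about $x$. In particular, Lemma 3 applies to $F$.

Let $k=2q$, and define
\begin{align*}
D&=\int\frac{|\nabla F|^2}{(1+t)^{k}}\,dm, &
Q&=\int\frac{(F')^2}{(1+t)^{k}}\,dm,\\
P&=\int\frac{FF'}{(1+t)^{k+1}}\,dm, &
I&=\int\frac{F^2}{(1+t)^{k+2}}\,dm .
\end{align*}
By (\ref{peak}), each integrand is bounded in absolute value by $CW$, where
\[
W=t^{-1}(1+t)^{1-k}G^2\le4\min(t^{-1/2},t^{-2}).
\]
Summing (\ref{lin}) over dyadic ranges of $t$ gives, for $0<\vare<1/2$,
\begin{equation}\label{ends}
\int W\,dm\le C,\qquad
\int_{\{t<2\vare\}\cup\{t>1/\vare\}}W\,dm\le C\sqrt\vare ,
\end{equation}
with $C$ independent of $\vare$. So $D$, $Q$, $P$ and $I$ are bounded as
$R\to\infty$.

We claim that
\begin{equation}\label{system}
D=kP+o(1),\qquad 2P=(k+1)I+o(1),\qquad D=2Q+o(1).
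\end{equation}
These are (\ref{one}), (\ref{two}) and (\ref{three}) with $\varphi$ equal
to $(1+t)^{-k}$, $(1+t)^{-k-1}$ and $(1+t)^{1-k}$, respectively. To
justify these choices, take $\chi\in C_c^\infty(0,\infty)$ with
$0\le\chi\le1$, with $\chi=1$ on $[2\vare,1/\vare]$, and with
$|\dot\chi|\le C/t$ for a constant independent of $\vare$. Lemma 3 applies
to $\chi\varphi$. In each of the three cases, the integrands for $\varphi$
and for $\chi\varphi$ agree where $2\vare\le t\le1/\vare$, and both are
bounded by $CW$ in view of (\ref{peak}). By (\ref{ends}) the integrals
differ by at most $C\sqrt\vare$. Letting $R\to\infty$ and then
$\vare\to0$ proves the claim.

The Cauchy--Schwarz inequality gives $4P^2\le4IQ$. By (\ref{system}), this
reads
\[
(k+1)^2I^2\ \le\ k(k+1)\,I^2+o(1),
\]
and therefore $I\to0$.

On the other hand, $F=t=1$ at $x_\delta$. By (\ref{peak}) there is an
$a\in(0,1)$, independent of $R$, such that $F\ge1/2$ and $t\le2$ on the
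ball of radius $a$ about $x_\delta$. In the original metric this ball is
$B_{x_\delta}(aR)$, and $r(x_\delta)\le CR$ by (\ref{proper}). By
(\ref{vol}), its $m$-measure is at least $c$ for large $R$. So $I$ is
bounded away from $0$, which is the desired contradiction.
\ProofEnd

\end{document}
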